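\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=2.9cm]{geometry}
\usepackage{hyperref}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prop}[lma]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{prg}[lma]{}
\newtheorem{dfn}[lma]{Definition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\uK}{\underline{\mathrm{K}}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\Lsc}{Lsc}
\DeclareMathOperator{\Hom}{Hom}
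\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pext}{Pext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{A classification of $*$-homomorphisms into arbitrary AF-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cantier has shown that weakly semiprojective morphisms of Cuntz semigroups classify the unital $*$-homomorphisms from $\CC(\T)$ to a unital AF-algebra. We remove the semiprojectivity hypothesis, and we replace $\CC(\T)$ by any separable unital nuclear $C^*$-algebra whose quotients satisfy the UCT. The AF-algebra remains arbitrary. We prove existence and uniqueness for the Cuntz semigroup together with the total $\K$-theory of quotients. The Cuntz semigroup alone suffices if and only if every quasidiagonal quotient of the domain has torsion-free $\K_1$-group. In particular, it classifies $d$-tuples of commuting unitary elements for $d\leq 3$, whereas both existence and uniqueness fail for $d\geq 4$.
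\end{abstract}
\maketitle

\section{Introduction}

Most classification theorems for $C^*$-algebras rest on a classification of $*$-homomorphisms up to approximate unitary equivalence. For simple codomains this is by now well understood. We mention the work of Lin \cite{L} and Matui \cite{M} on AH domains, that of Schafhauser \cite{S2} on embeddings into simple AF-algebras, and the general theorem of \cite{CGSTW}. Recently, Hua and White \cite{HW} have obtained uniqueness for maps into ultraproducts of matrix algebras. All these results concern \emph{full} maps.

For maps that are not full, traces have to give way to the Cuntz semigroup. Following Ciuperca and Elliott \cite{CE}, Robert \cite{R} used it to classify maps from inductive limits of one-dimensional NCCW-complexes with trivial $\K_1$-group to algebras of stable rank one. The circle was taken up by Cantier \cite{C22,C23}. The main theorem of \cite{C23} states that, for a unital AF-algebra $A$, every unit-preserving and \emph{weakly semiprojective} $\Cu$-morphism $\Lsc(\T,\overline{\N})\to\Cu(A)$ comes from a unitary element, unique up to approximate unitary equivalence. Whether the extra hypothesis is automatic is left open there. An, Elliott and Liu \cite{AEL} have since treated compact subsets of the plane, for simple codomains of real rank zero.

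We keep the codomain of Cantier's theorem, an arbitrary unital AF-algebra, and ask how far the domain can go. Let us call a $C^*$-algebra \emph{admissible} if it is separable, unital and nuclear, and all of its quotients, itself included, satisfy the UCT. Every separable unital inductive limit of type I algebras is admissible. Our invariant, a \emph{total $\Cu$-morphism}, is a unit-preserving $\Cu$-morphism with a compatible family of maps on the total $\K$-theory of quotients. (See Definition \ref{dfn:total}.)

\begin{thm*}
Let $C$ be admissible and let $A$ be a unital AF-algebra. Every total $\Cu$-morphism from $C$ to $A$ is induced by a unital $*$-homomorphism $C\to A$, which is unique up to approximate unitary equivalence.
\end{thm*}

No simplicity, divisibility or $\mathcal{Z}$-stability is asked of $A$, and the maps need not be full or injective. The existence part lets us determine exactly when the $\K$-theoretic data can be discarded.

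\begin{thm*}
Let $C$ be admissible. The functor $\Cu$ classifies unital $*$-homomorphisms from $C$ to every unital AF-algebra if and only if $\K_1(D)$ is torsion-free for every quasidiagonal quotient $D$ of $C$.
\end{thm*}

For unitary elements we obtain the following. The case $d=1$ is the theorem of \cite{C23} without weak semiprojectivity.

\begin{thm*}
Let $d\leq 3$ and let $A$ be a unital AF-algebra. Every unit-preserving $\Cu$-morphism $\Cu(\CC(\T^d))\to\Cu(A)$ is induced by a $d$-tuple of commuting unitary elements of $A$, unique up to approximate unitary equivalence. For each $d\geq4$, there are unital AF-algebras for which existence fails and unital AF-algebras for which uniqueness fails.
\end{thm*}

Let us outline the proof. A compactness argument reduces the problem to ultraproducts of matrix algebras. Their ideals form a chain, indexed by the orders of magnitude of ranks. We descend this chain in finitely many steps. Each step is a lifting problem in the manner of Schafhauser's proof \cite{S1} of the quasidiagonality theorem \cite{TWW}, and it is solved exactly after adding an infinite-dimensional representation. We then remove these representations one by one. Each removal creates an error, but the errors can be kept mutually orthogonal, so that the number of steps does not matter. Moving through a chain of nearby representations is an idea of Voiculescu \cite{V}. Removing the summand in a stable uniqueness theorem is the subject of the $\KK$-uniqueness theorems of \cite{HW} and of Szab\'o \cite{Sz}. In our setting an explicit rotation does this.

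\section{Preliminaries}

Homomorphisms are $*$-homomorphisms, and are unital only when stated. A map and its matrix amplifications share the same name. A projection $P$ \emph{supports} a set $S$ if $x=PxP$ for all $x\in S$. We write $D^+$ for the forced unitization of $D$. Ideals of admissible algebras satisfy the UCT, by the two-out-of-three property.

\medskip\noindent$\bullet$ \textbf{Cuntz semigroups - Total morphisms.}
The assignment $J\mapsto\Cu(J)$ identifies the ideals of $C$ with those of $\Cu(C)$, and $\Cu(C/J)=\Cu(C)/\Cu(J)$. (See \cite{CRS}.) Thus a $\Cu$-morphism $\alpha\colon\Cu(C)\to\Cu(A)$ induces $\alpha_{J,L}\colon\Cu(C/J)\to\Cu(A/L)$ whenever $\alpha(\Cu(J))\subseteq\Cu(L)$. We then call $(J,L)$ an \emph{$\alpha$-pair}. The \emph{kernel} of $\alpha$ is the largest $J$ for which $(J,0)$ is an $\alpha$-pair. If $C$ is unital and $A$ has stable rank one, the values of $\alpha$ on projections define a group morphism $\alpha_*\colon\K_0(C)\to\K_0(A)$.

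We write $\uK$ for total $\K$-theory, whose morphisms are required to respect the Bockstein operations \cite{DL}. Recall that $\K_0(-;\Z/n)\cong\K_0(-\otimes\cO_{n+1})$. All our codomains have trivial $\K_1$-group and torsion-free $\K_0$-group. Their total $\K$-theory therefore consists only of $\K_0$ and the groups $\K_0(-;\Z/n)=\K_0/n\K_0$.

\begin{dfn}\label{dfn:total}
Let $C$ be unital and let $A$ be a unital AF-algebra. A \emph{total $\Cu$-morphism} $(\alpha,\kappa)$ from $C$ to $A$ consists of a $\Cu$-morphism $\alpha\colon\Cu(C)\to\Cu(A)$ with $\alpha[1]=[1]$ and, for each $\alpha$-pair $(J,L)$, a morphism $\kappa_{J,L}\colon\uK(C/J)\to\uK(A/L)$ extending $(\alpha_{J,L})_*$. These morphisms must commute with the quotient maps associated with any two $\alpha$-pairs $(J,L)$, $(J',L')$ such that $J\subseteq J'$ and $L\subseteq L'$.
\end{dfn}

A unital homomorphism induces a total $\Cu$-morphism, which depends only on its approximate unitary equivalence class. We say that an invariant \emph{classifies} if the map from these classes to the unit-preserving morphisms of the invariant is surjective (existence) and injective (uniqueness).

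For separable $C$, we fix a countable set $\cA$ of positive contractions in $\bigcup_nM_n(C)$, dense among those of each $M_n(C)$ and closed under $a\mapsto(a-t)_+$ for rational $t>0$. Two $\Cu$-morphisms that agree on the classes of elements of $\cA$ are equal.

\medskip\noindent$\bullet$ \textbf{Ultraproducts - Scales.}
Let $\omega$ be a countably incomplete ultrafilter. For a separable Hilbert space $H$, let $\cB(H)$ and $Q(H)$ be the norm ultrapowers of the bounded and of the compact operators on $H$. We omit $H$ when it is clear, identify $M_n(\cB(H))$ with $\cB(H^n)$, and regard a representation on $H$ as a homomorphism into $\cB(H)$. The algebra $Q$ has real rank zero, stable rank one and trivial $\K_1$-group. Rank identifies $\K_0(Q)$ with the totally ordered ultrapower $Z$ of $\Z$. Ultraproducts of matrix algebras are the unital corners of $Q$.

A \emph{scale} is an element $p\in Z$ that is either $1$ or \emph{infinite}, that is, larger than every integer. We set
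\[
o(p):=\{l\in Z\mid n|l|<p\text{ for all }n\in\N\},\qquad O(p):=\{l\in Z\mid |l|\leq np\text{ for some }n\in\N\},
\]
and we write $q\prec p$ if $q\in o(p)$. Let $Q_p\subseteq Q^p$ be the ideals of $\cB$ generated by the projections with rank in $o(p)$ and in $O(p)$ respectively. Note that $Q_1=0$. We use the following standard facts.

\smallskip
(Q1) \emph{Saturation}, or Kirchberg's $\epsilon$-test. Consider countably many unknowns in bounded balls of $\cB$, and countably many conditions of the forms $\|y\|\leq c$, $y\in Q_p$, or $\rank y\leq l$, where $y$ is a $*$-polynomial in the unknowns with coefficients in $\cB$. If any finitely many conditions can be met up to an arbitrarily small norm error, then all can be met exactly. (The condition $y\in Q_p$ says that $\rank y\leq p/n$ for all $n$.) Likewise, countably many infinite elements of $Z$ have an infinite lower bound.

(Q2) A separable set $S\subseteq Q_p$ is supported by a projection of $Q_p$. There is also a positive contraction in $Q_p$ that acts as a unit on $S$ and commutes with a given separable subset of $\cB$. This is (Q1) applied to approximate units. Polar decomposition of matrices then shows that, for $q\prec p$, unitaries in $1+Q_p/Q_q$ lift to unitaries in $1+Q_p$.

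(Q3) Let $q\prec r$, let $P$ be a projection of rank $r$, and let $B$ be the image of $PQP$ in $Q/Q_q$. Then $\K_1(B)=0$ and $\K_0(B)=O(r)/o(q)$. If $q$ is infinite, this group is divisible. If $q=1$, it maps onto $\varprojlim\Z/n$ with divisible kernel, and $\K_0(B;\Z/n)=\K_0(Q;\Z/n)=\Z/n$. In both cases $\K_0(B)$ is algebraically compact. Hence $\Pext(-,\K_0(B))=0$, and the pure subgroup $\K_0(B)$ is a direct summand of $\K_0(Q/Q_q)=Z/o(q)$.

(Q4) The algebra $Q^q/Q_q$ has a densely finite lower semicontinuous trace $\Tr_q$, which takes the value $\lim_\omega l_i/q_i$ on a projection of rank $l$. Its non-zero unital corners are tracial ultraproducts of matrix algebras. They are II$_1$-factors if $q$ is infinite, and matrix algebras if $q=1$. Accordingly, we identify $O(q)/o(q)$ with $\R$ or with $\Z$.

\medskip\noindent$\bullet$ \textbf{$\KK$-theory.}
Two projections $e,f$ that are congruent modulo an ideal $L$ have a difference class $[e:f]\in\K_0(L)$. It is natural, additive, and invariant under simultaneous unitary conjugation. It satisfies $[e:f]+[f:g]=[e:g]$, and $[ueu^*:e]=0$ for unitaries $u\in1+L$. In the same way, a pair of homomorphisms that are congruent modulo $L$ induces a morphism into $\uK(L)$.

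A representation $\pi$ of $D$ on a separable space $H$ is \emph{ample} if it is faithful, is equivalent to its infinite multiple, and has a non-zero null space. Let $D$ be separable and nuclear, let $\pi$ be ample, and let $B$ be unital. Then $\pi\otimes1$, acting on $H_B:=H\otimes B$, is absorbing by \cite{K}. We need the following results, in which Hilbert modules are countably generated. (For (K1) and (K2), see also \cite{CGSTW}.)

\smallskip
(K1) If two Busby maps $D\to\mathcal{L}(\cE_j)/\cK(\cE_j)$ have the same class in $\KK^1(D,B)$, then their sums with $\pi\otimes1$ are intertwined by a unitary $\cE_1\oplus H_B\to\cE_2\oplus H_B$.

(K2) Every element of $\KK(D,B)$ is the class of a Cuntz pair of the form $(\theta,\pi\otimes1)$.

(K3) If a Cuntz pair $(\phi,\psi)$ on $\cE$ has class zero, then $\phi\oplus(\pi\otimes1)$ and $\psi\oplus(\pi\otimes1)$ are approximately equivalent through unitaries in $1+\cK(\cE\oplus H_B)$. (See \cite{DE}.)

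(K4) Assume that $D$ satisfies the UCT and that $\K_1(B)=0$. By \cite{RS}, the sequence
\[
0\to\Ext(\K_1(D),\K_0(B))\to\KK(D,B)\to\Hom(\K_0(D),\K_0(B))\to0
\]
is exact, and an extension of $D$ has class zero if its six-term sequence breaks into split short exact sequences. By \cite{DL}, $\KK(D,B)$ maps onto the morphisms $\uK(D)\to\uK(B)$, with kernel $\Pext(\K_1(D),\K_0(B))$.

\begin{prg}\label{prg:modules}
We explain how these results are read inside $M:=\cB/Q_q$. Let $q\prec p$. By a \emph{corner} we mean an algebra $B=PMP$ as in (Q3) with $q\prec r\prec p$. Every separable subset of $Q_p/Q_q$ lies in a corner. For a Hilbert $B$-submodule $\cE\subseteq MP$, the algebra $\cK(\cE)$ is isometrically the closed span of $\cE\cE^*$, which lies in $Q_p/Q_q$.

An ample representation $\pi$ is equivalent to $\pi\otimes1_{r_i}$ in each coordinate $i$. So, after adding the space $H$ of $\pi$ to the ambient Hilbert space, $H_B$ becomes a submodule of $1_HMP$ on which $\pi\otimes1$ is left multiplication by $\pi$. In particular $\cK(\cE\oplus H_B)\subseteq Q_p/Q_q$. A representation $\theta$ as in (K2) then yields a homomorphism $\pi+(\theta-\pi\otimes1)$ into $\cB(H)/Q_q$, congruent to $\pi$ modulo $Q_p$.
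\end{prg}

\section{Homomorphisms into ultraproducts of matrix algebras}

Throughout this section, $C$ is admissible and $\alpha\colon\Cu(C)\to\Cu(Q(\ell^2))$ is a $\Cu$-morphism with zero kernel. Our goal is the following.

\begin{thm}\label{thm:Q}
(i) There is a homomorphism $\phi\colon C\to Q$ with $\Cu(\phi)=\alpha$. Moreover, $\uK(\phi)$ can be chosen to be any morphism $\uK(C)\to\uK(Q)$ extending $\alpha_*$.

(ii) Two homomorphisms that induce $\alpha$ and agree on $\uK$ are conjugate by a unitary in $1+Q$.
\end{thm}

For a scale $p$, we let $I_p\subseteq I^p$ be the ideals of $C$ that correspond to $\alpha^{-1}(\Cu(Q_p))$ and $\alpha^{-1}(\Cu(Q^p))$. Observe that $I^q\subseteq I_p$ whenever $q\prec p$.

\medskip\noindent$\bullet$ \textbf{Adding and removing representations.}
We start with the rotation that removes a summand. Its first step adapts the excision argument of Kirchberg and R{\o}rdam \cite{KR}.

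\begin{lma}\label{lma:rotation}
Let $T$ be separable, unital and nuclear. Let $\sigma\colon T\to\cB(H)$ be a bounded $*$-linear lift of a homomorphism $\bar\sigma\colon T\to\cB(H)/Q_p$ with $\bar\sigma(1)\neq1$. Let $\theta$ be a representation of $T$ on $H'$ that vanishes on $\ker\bar\sigma$, and let $S\subseteq Q_p(H\oplus H')$ be separable.

Then there is a unitary $s\in1+Q_p(H\oplus H')$ that commutes with $(\sigma\oplus\theta)(T)$ and with $S\cap Q_p(H)$, and satisfies $sSs^*\subseteq Q_p(H)$.
\end{lma}

\begin{proof}
Extend all maps unitally to $T^+$. This does not enlarge $\ker\bar\sigma$, since $\bar\sigma(1)\neq1$. By (Q2), choose projections $P\in Q_p(H)$ and $P'\in Q_p(H')$ such that $P+P'$ supports $S$ and $P$ supports every $\sigma(xy)-\sigma(x)\sigma(y)$. Choose a positive contraction $h\in Q_p(H')$ commuting with $\theta(T)$ such that $hP'=P'$, and a projection $R\in Q_p(H')$ supporting $h$.

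\emph{Step 1: We find $v=1_HvR$ with $Pv=0$ and $v^*\sigma(x)v=R\theta(x)R$ for all $x\in T^+$.}

Let $f$ be a pure state of $T^+$ vanishing on $\ker\bar\sigma$, and let $P_1\geq P$ be a projection in $Q_p(H)$. By excision \cite{AAP}, given $\delta>0$ and a finite set, there is a positive contraction $c$ with $f(c)=1$ and $\|c(x-f(x))c\|<\delta$ on that set. Since $1$ is in the spectrum of $\bar\sigma(c)$, the coordinatewise spectral projection of $\sigma(c)$ for $(1-\delta,1+\delta)$ is not in $Q_p$. Its rank thus exceeds $\rank P_1+\rank R$. So it contains the range of some $w$ with $w^*w=R$ and $P_1w=0$. We have $\|\sigma(c)w-w\|\leq\delta$ and $\sigma(x)\sigma(y)w=\sigma(xy)w$. Hence $w^*\sigma(x-f(x))w$ is close to $w^*\sigma(c(x-f(x))c)w$, which is small. By (Q1), there is $w$ such that
\[
P_1w=0\qquad\text{and}\qquad w^*\sigma(x)w=f(x)R\quad\text{for all }x\in T^+.
\]

The map $R\theta(\cdot)R$ on $T^+/\ker\bar\sigma$ factors approximately through matrix algebras. Apply the Krein--Milman theorem to the first factor and Choi's description of completely positive maps to the second. We see that $R\theta(\cdot)R$ is a pointwise limit of finite sums
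\[
x\longmapsto\sum_{l}\sum_{i,j}f_l(c_{li}^*xc_{lj})\,b_{li}^*b_{lj},
\]
with $f_l$ as above, $c_{li}\in T^+$ and $b_{li}\in RQR$. Choose $w_l$ for $f_l$ successively, with range orthogonal to $\sigma(T^+)P$ and to $\sigma(T^+)w_{l'}$ for $l'<l$. This is possible by (Q2). Then $v:=\sum_{l,i}\sigma(c_{li})w_lb_{li}$ satisfies $Pv=0$, and $v^*\sigma(\cdot)v$ is the displayed sum. We conclude by (Q1).

\emph{Step 2: We rotate.}

Put $t:=vh$. Since $R\theta(x)h=\theta(x)h$, expanding $y^*y$ for $y=\sigma(x)vh-v\theta(x)h$ gives $0$. So $t$ and $t^*$ commute with $\sigma\oplus\theta$, and so does $s:=\exp(\frac{\pi}{2}(t-t^*))$. We have $(t-t^*)P=0$, $(t-t^*)P'=vP'$ and $(t-t^*)vP'=-P'$. Hence $sP=P$ and $sP'=vP'$, which proves the lemma.
\end{proof}

Next we show that finitely many scales are enough for a given precision. The comparison of nearby quotients is modelled on that of nearby fibres of a continuous field in \cite{KP}.

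\begin{lma}\label{lma:scales}
Let $F\subseteq C$ be finite and let $\epsilon>0$. There are scales $p_0\succ\dots\succ p_m=1$ with $I_{p_0}=C$ and the following property. For each $j<m$, there are an ample representation $\pi_j$ of $C/I^{p_{j+1}}$ and a representation $\pi_j'$ of $C/I_{p_j}$, on the same space, such that $\|\pi_j(x)-\pi_j'(x)\|\leq\epsilon$ for all $x\in F$.
\end{lma}

\begin{proof}
We may assume that $F=F^*$ consists of unitaries. Let $\eta:=\epsilon^2/100$.

\emph{Step 1: There are positive contractions $x_1=1,x_2,\dots,x_N$ and $0<\delta<1$ such that, whenever proper ideals $J\subseteq I$ satisfy}
\begin{equation}\label{eq:near}
\|x_i+J\|\leq\|x_i+I\|+\delta\qquad(1\leq i\leq N),
\end{equation}
\emph{there is a u.c.p.\ map $\gamma\colon C/I\to C/J$ with $\|\gamma(x+I)-(x+J)\|<\eta$ on $F$.}

Otherwise there are pairs $J_n\subseteq I_n$ with no such map and with $\|x+J_n\|-\|x+I_n\|\to0$ for all $x$. Along a free ultrafilter, the images of $C$ in the ultraproducts of the $C/J_n$ and of the $C/I_n$ are the same quotient $D$. Factor $\id_D$ approximately on $F$ by u.c.p.\ maps $D\to M_d\to D$, and lift the second one to $C$. The limits of states of the $M_d(C/I_n)$ form a convex set of states of $M_d(D)$ that norms the positive elements. This set is therefore weak$^*$ dense. Hence, for most $n$, the first map is approximated on $F\cup\{1\}$ by a completely positive map $C/I_n\to M_d$, which we can normalize. The composition $C/I_n\to M_d\to C\to C/J_n$ gives a contradiction.

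\emph{Step 2: Ideals satisfying \eqref{eq:near} have nearby representations.}

If $I=C$, then $J=C$ and we use zero representations. Otherwise, let $\pi$ be a faithful unital representation of $C/J$, and let $\rho$ be a Stinespring dilation of $\pi\gamma$ with isometry $V$. Then $\|\rho(x)V-V\pi(x)\|^2\leq2\eta$ on $F$. So $\rho$ is within $\epsilon/2$ on $F$ of $\pi\oplus\rho_0$, where $\rho_0$ is the compression of $\rho$ by $1-VV^*$. Now $(\pi\oplus\rho_0)^\infty$ and $\pi^\infty\oplus(\pi\oplus\rho_0)^\infty$ are unitarily equivalent. Thus the ample representation $\pi^\infty\oplus\rho^\infty\oplus0^\infty$ of $C/J$ is within $\epsilon$ on $F$ of a conjugate of $\rho^\infty\oplus0^\infty$.

\emph{Step 3: We choose the scales.}

For $i\leq N$ and $t\in\{0,\delta/2,\delta,\dots\}$, choose $l_{i,t}\in Z$ with
\[
\alpha[(x_i-t-\delta/2)_+]\leq l_{i,t}\leq\alpha[(x_i-t)_+].
\]
Only finitely many are non-zero. Take $p_1\succ\dots\succ p_m=1$ such that each non-zero $l_{i,t}$ lies in some $O(p_j)\setminus o(p_j)$, and take $p_0\succ p_1$ with $\alpha[1]\in o(p_0)$. If $\|x_i+I_{p_j}\|\leq t$, then $l_{i,t}\in o(p_j)$. Hence $l_{i,t}\in O(p_{j+1})$ and $\|x_i+I^{p_{j+1}}\|\leq t+\delta/2$. So $I^{p_{j+1}}\subseteq I_{p_j}$ satisfy \eqref{eq:near}.
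\end{proof}

\medskip\noindent$\bullet$ \textbf{From one scale to the next.}
We fix scales $q\prec p$ and write
\[
J:=I^q,\qquad M:=\cB/Q_q,\qquad\bar Q:=Q/Q_q,\qquad N:=Q^q/Q_q,\qquad G:=\K_0(\bar Q)=Z/o(q).
\]
The map $x\mapsto\sup\{\lim_\omega l_i/q_i\mid l\in Z,\ 0\leq l\leq\alpha(x)\}$ is a functional on $\Cu(C)$. It equals $d_\tau$ for a lower semicontinuous $2$-quasitrace $\tau$ \cite{ERS}, and $\tau$ is a trace because $C$ is exact \cite{H,BK}. By the definition of $J$, the trace $\tau$ is densely finite on $J$. We say that a homomorphism from a subalgebra of $M_n(J)$ into $M$ \emph{induces $\tau$} if it takes values in $N$ and pulls $\Tr_q$ back to $\tau$.

\begin{lma}\label{lma:traces}
(i) Two homomorphisms on a nuclear subalgebra of $M_n(J)$ that induce $\tau$ are conjugate by the image of a unitary in $1+Q_p$.

(ii) There is a homomorphism on $J$ that induces $\tau$. If $q=1$, then $J$ is an AF-algebra.
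\end{lma}

\begin{proof}
Let $h$ be strictly positive in the domain, and let $J_k$ be the hereditary subalgebra generated by $(h-1/k)_+$. The $J_k$ increase, their union is dense, and $\tau$ is bounded on each of them.

(i) Both maps send $J_k$ into one unital corner of $N$. There they are unitarily equivalent, by (Q4) and the hyperfiniteness of injective von Neumann algebras. Apply (Q1).

(ii) If $q$ is infinite, hyperfiniteness gives a homomorphism on $J_k$ inducing $\tau$. If $q=1$, then $d_\tau$ is faithful, integer-valued and bounded on $J_k$. So $J_k$ is finite-dimensional, and such a homomorphism exists again. As in (i), we conjugate these maps so that each extends the previous one.
\end{proof}

The trace $\tau$ is not all that $\alpha$ records at this scale. We also need the ranks of elements that are projections modulo $J$.

\begin{prg}\label{prg:ranks}
Let $x\in M$ be a positive contraction with $x-x^2\in N$ and $d_{\Tr_q}(x-x^2)<\infty$. By (Q1), $x-x^2$ lies in a unital corner of $N$. Let $e$ be its support projection in this von Neumann algebra. For $z\in M$, the equality $z(x-x^2)=0$ implies $ze=0$. It follows that $e$ commutes with $x$ and that
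\[
\chi(x):=x(1-e)+e
\]
is a projection. It has the same annihilator as $x$, and $\chi(x)-x\in N$.

For $y\in\Cu(\bar Q)$, let $|y|$ be the supremum in $G$ of $\{l\in G\mid0\leq l\leq y\}$, when it exists. This is additive where defined. For $y\in\Cu(N)$, it exists exactly when $d_{\Tr_q}(y)<\infty$, and then equals $d_{\Tr_q}(y)$. Indeed, an unbounded subset of the convex subgroup $O(q)/o(q)$ has no least upper bound in $G$. Consequently $|[x]|=[\chi(x)]$ for $x\in\bar Q$ as above.

Let $a\in M_n(C)$ be a positive contraction. The algebra $C^*(1,a)$ is an inductive limit of finite sums of interval algebras. By \cite{R}, there is a homomorphism $\psi_a\colon C^*(1,a)\to M_n(Q(\ell^2))$ that induces the composition of $\alpha$ with $\Cu(C^*(1,a))\to\Cu(C)$.

Let $\cP$ be the set of those $a$ for which $a-a^2\in M_n(J)$ and $d_\tau(a-a^2)<\infty$. Every projection over $C/J$ lifts to $\cP$, by functional calculus. Let $\bar\alpha$ be the composition of $\alpha$ with $\Cu(Q)\to\Cu(\bar Q)$. For $a\in\cP$, we put
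\[
\nu(a):=|\bar\alpha[a]|=[\chi(\psi_a(a)+Q_q)]\in G.
\]
\end{prg}

\begin{lma}\label{lma:index}
Let $\rho\colon J\to N$ induce $\tau$. Let $a\in\cP$, and let $e$ be a scalar projection with $a-e\in M_n(J)$. Then $[\chi(e+\rho(a-e)):e]=\nu(a)-\nu(e)$.

In particular, the map $\K_0(J)\to G$ induced by $\rho$ factors through $\K_0(J)\to\K_0(C)$.
\end{lma}

\begin{proof}
View $a=e+(a-e)$ in $M_n(J^+)$. The element $b:=(e-eae-1/2)_+$ lies in $M_n(J)$ and $d_\tau(b)<\infty$. Since $eae+b\geq e/2$, we have $[e]\leq[a]+[b]$. As $e$ is a projection, $[a]+[b]=[e]+c$ for some $c\in\Cu(J^+)$. Comparing scalar ranks gives $c\in\Cu(J)$.

Let $P\in\bar Q$ be a projection supporting $\rho(J)$. Let $\gamma\colon\Cu(J^+)\to\Cu(\bar Q)$ be induced either by $\bar\alpha$ or by the extension of $\rho$ that sends $1$ to $P$. In both cases $|\gamma[a]|$ and $|\gamma[b]|$ exist, hence so does $|\gamma(c)|$. We get
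\[
|\gamma[a]|-\gamma[e]=d_\tau(c)-d_\tau(b).
\]
The two left-hand sides are the two sides of the formula. For the last statement, take $a$ to be a projection.
\end{proof}

\begin{prop}\label{prop:compare}
Let $T$ be either $C$ or $C^*(1,a)\subseteq M_n(C)$ for a positive contraction $a$, and put $J_T:=T\cap M_n(J)$. Let $\Phi,\Psi\colon T\to M$ be homomorphisms that are congruent modulo $Q_p$ and induce $\tau$ on $J_T$. Assume that
\[
[\chi(\Phi(b)):\chi(\Psi(b))]=0\text{ in }G\qquad\text{for every matrix }b\in\cP\text{ over }T.
\]
If $T=C$ and $q=1$, assume also that the pair $(\Phi,\Psi)$ induces the zero morphism $\uK(C)\to\uK(Q)$.

Then, for any ample representation $\pi$ of $C/J$, the maps $\Phi\oplus\pi|_T$ and $\Psi\oplus\pi|_T$ are conjugate by the image of a unitary in $1+Q_p$.
\end{prop}

\begin{proof}
By Lemma \ref{lma:traces}, we may assume that $\Phi=\Psi$ on $J_T$. Let $B$ be a corner containing $(\Phi-\Psi)(T)$, and let $\cE$ be the closed span of
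\[
C^*(1,\Phi(T),\Psi(T))\,(\Phi-\Psi)(T)\,B.
\]
Then $\Psi(J_T)\cE=0$ and $(\Phi-\Psi)(T)\subseteq\cK(\cE)$. So we have a Cuntz pair on $\cE$, with a class $\beta\in\KK(T/J_T,B)$. We claim that $\beta=0$.

Let $b\in\cP$ lift a projection $\bar b$ over $T/J_T$. The support projection of $\Phi(b-b^2)=\Psi(b-b^2)$ annihilates $\cE$. Hence $\chi(\Phi(b))$ and $\chi(\Psi(b))$ act on $\cE$ as $\Phi(b)$ and $\Psi(b)$, and their difference is $\Phi(b)-\Psi(b)$. By naturality, $\beta_*[\bar b]\in\K_0(B)\subseteq G$ is their difference class, which is zero. By (K4) and (Q3), this proves the claim if $q$ is infinite. It also proves it if $T=C^*(1,a)$, because then $\K_1(T/J_T)=0$.

Suppose that $T=C$ and $q=1$. Since $J$ is AF, the map $\K_1(C)\to\K_1(C/J)$ is injective with torsion-free cokernel. It is therefore bijective on torsion subgroups. Thus $\K_0(C/J;\Z/n)$ is generated by the images of $\K_0(C/J)$ and $\K_0(C;\Z/n)$. The class $\beta$ vanishes on the first image by the above, and on the second by the extra assumption and (Q3). So $\beta$ induces zero on $\uK$, and $\beta=0$ because $\Pext$ vanishes.

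Finally, $\pi|_T$ is an ample representation of $T/J_T$. By (K3) and \ref{prg:modules}, $\Phi\oplus\pi$ and $\Psi\oplus\pi$ are approximately equivalent in $M$ through unitaries in $1+Q_p/Q_q$. (The errors lie in $\cK(\cE\oplus H_B)$, so their norms can be computed on the module.) Lift these unitaries and apply (Q1).
\end{proof}

We treat existence and uniqueness together, by means of a family of \emph{tests} $\psi_t\colon T_t\to M_n(Q(\ell^2))$, where $T_t\subseteq M_n(C)$ and $n$ depends on $t$. The family is one of the following.

\smallskip
(E) All the maps $\psi_a$ of \ref{prg:ranks}. (These do not depend on the scales.)

(U) Two homomorphisms $\psi_1,\psi_2\colon C\to Q$ that induce $\alpha$ and agree on $\uK$.

\begin{dfn}
A \emph{solution at scale $p$} consists of a representation $\Theta$ of $C$ vanishing on $I_p$, a homomorphism $\bar\sigma\colon C\to\cB(\ell^2\oplus H_\Theta)/Q_p$ and, for each test, a homomorphism $\Psi_t$ that lifts $\bar\sigma|_{T_t}$ and is conjugate to $\psi_t\oplus\Theta$ by a unitary in $1+Q$.
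\end{dfn}

The tests show that $\ker\bar\sigma=I_p$ and that $\bar\sigma$ is congruent to $0\oplus\Theta$ modulo $Q$. In particular $\bar\sigma(1)\neq1$. Since $\Theta$ vanishes on $J$, the image of $\Psi_t$ in $M$ induces $\tau$ on $J_{T_t}$ and satisfies
\begin{equation}\label{eq:test}
[\chi(\Psi_t(b)):(0\oplus\Theta)(b)]=\nu(b)\qquad\text{for every matrix }b\in\cP\text{ over }T_t.
\end{equation}

\begin{prop}\label{prop:lift}
Let $(\Theta,\bar\sigma,(\Psi_t))$ be a solution at scale $p$, and let $\pi$ be an ample representation of $C/J$. Then there is a solution $(\Theta\oplus\pi,\bar\sigma_1,(\Psi_t'))$ at scale $q$ such that $\bar\sigma_1$ lifts $\bar\sigma\oplus\pi$, and each $\Psi_t'$ is conjugate to $\Psi_t\oplus\pi$ by a unitary in $1+Q_p$.
\end{prop}

\begin{proof}
In case (U), apply Proposition \ref{prop:compare} to $\Psi_1,\Psi_2$, using \eqref{eq:test}, and let $\bar\sigma_1$ be the image of $\Psi_1\oplus\pi$. We turn to case (E). We may add $\pi$ several times, since $\pi\oplus\pi$ is equivalent to $\pi$.

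\emph{Step 1: We lift $\bar\sigma\oplus\pi$ to a homomorphism $\Phi\colon C\to M$ that induces $\tau$ on $J$.}

Let $\sigma_0\colon C/J\to M$ be a completely positive contractive lift of $\bar\sigma$, given by the Choi--Effros theorem. Let $\rho\colon J\to N$ induce $\tau$. Choose a corner $B$ containing $\rho(J)$ and every $\sigma_0(xy)-\sigma_0(x)\sigma_0(y)$. We compare two Busby maps of $C/J$.

The first is given by $\sigma_0$ acting on the closed span $\cE$ of $C^*(1,\sigma_0(C/J))B$. Its extension algebra is
\[
E:=\{(x,y)\in C/J\oplus M\mid y-\sigma_0(x)\in\cK(\cE)\}.
\]
The homomorphisms $(x,y)\mapsto y$ and $(x,y)\mapsto(0\oplus\Theta)(x)$ are congruent modulo $\bar Q$. They induce a map $\K_0(E)\to G$ extending the inclusion of $\K_0(\cK(\cE))=\K_0(B)$. By (Q3), the map $\K_0(\cK(\cE))\to\K_0(E)$ is split injective. Since $\K_1(B)=0$, the extension has class zero by (K4).

The second is given by the canonical extension $\tilde\rho\colon C\to\mathcal{L}(\cF)$ of $\rho$, where $\cF:=\overline{\rho(J)B}$. Its class is the image of $[\rho]$ under the boundary map $\KK(J,B)\to\KK^1(C/J,B)$. Now $\KK(J,B)=\Hom(\K_0(J),\K_0(B))$, because either $\K_0(B)$ is divisible or $J$ is AF. By Lemma \ref{lma:index} and (Q3), $\rho_*$ factors through a map $\K_0(C)\to\K_0(B)$. So $[\rho]$ comes from $\KK(C,B)$, and the second class is zero too.

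By (K1), there is a unitary $W\colon\cF\oplus H_B\to\cE\oplus H_B$ such that
\[
k(x):=W(\tilde\rho\oplus\pi)(x)W^*-(\sigma_0\oplus\pi)(x)
\]
is a compact operator on $\cE\oplus H_B$ for all $x\in C$. Regard $k(x)$ as an element of $Q_p/Q_q$ and put $\Phi:=(\sigma_0\oplus\pi)+k$. The elements $\Phi(xy)-\Phi(x)\Phi(y)$ lie in $\cK(\cE\oplus H_B)$ and act as zero on the module, so $\Phi$ is a homomorphism. For positive $x\in J$, the compact operator $z:=W\rho(x)^{1/2}$ is an element of $M$ with $z^*z=\rho(x)$ and $zz^*=\Phi(x)$. Hence $\Phi$ induces $\tau$ on $J$.

\emph{Step 2: We correct the ranks.}

For $a\in\cP$, put
\[
\zeta(a):=[\chi(\Phi(a)):(0\oplus\Theta\oplus\pi)(a)]-\nu(a).
\]
By \eqref{eq:test}, $\zeta(a)=[\chi(\Phi(a)):\chi((\Psi_t\oplus\pi)(a))]$ whenever $a$ is a matrix over $T_t$. These two projections are congruent modulo $Q_p$, so $\zeta(a)\in o(p)/o(q)$.

The function $\zeta$ is additive on direct sums and invariant under conjugation by unitary matrices over $C$. If $a$ is congruent modulo $J$ to a scalar projection of rank $l$, then $\zeta(a)=l\zeta(1)$, by Lemma \ref{lma:index} applied to $\Phi|_J$. Suppose now that the images of $a,b\in\cP$ have the same class in $\K_0(C/J)$. Then there are $c\in\cP$ and $l$ such that, after adding zeros, the images of $a\oplus c$ and $b\oplus c$ are conjugate to scalar projections of rank $l$ by unitaries connected to $1$. These unitaries lift, so $\zeta(a)=l\zeta(1)-\zeta(c)=\zeta(b)$.

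Thus $\zeta$ defines a group morphism $\K_0(C/J)\to o(p)/o(q)$. Its range is countable, hence contained in $\K_0(B')$ for a corner $B'$. By (K4), (K2) and \ref{prg:modules}, there is a homomorphism $\pi_1\colon C/J\to M$, congruent to $\pi$ modulo $Q_p$, such that $(\pi_1,\pi)$ induces $-\zeta$. Proposition \ref{prop:compare} now applies to $(\Phi\oplus\pi_1)|_{T_t}$ and $\Psi_t\oplus\pi\oplus\pi$, for each test separately. So $\bar\sigma_1:=\Phi\oplus\pi_1\oplus\pi$ is as required.
\end{proof}

\medskip\noindent$\bullet$ \textbf{The general case.}
We now go through all the scales of Lemma \ref{lma:scales} and remove what has been added.

\begin{prop}\label{prop:approx}
Let $F\subseteq C$ be a finite set of contractions and let $0<\epsilon\leq1$. Let $t$ range over finitely many tests, with finite sets $F_t\subseteq T_t$. There are a bounded $*$-linear map $\sigma\colon C\to Q(\ell^2)$ and unitaries $u_t\in1+Q$ such that
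\begin{equation}\label{eq:approx}
\|\sigma(xy)-\sigma(x)\sigma(y)\|\leq\epsilon\quad(x,y\in F),\qquad\|u_t^*\sigma(x)u_t-\psi_t(x)\|\leq\epsilon\quad(x\in F_t).
\end{equation}
\end{prop}

\begin{proof}
Apply Lemma \ref{lma:scales} so that $\|\pi_j(x)-\pi_j'(x)\|\leq\epsilon/4$ for $x$ in $F$, in $F\cdot F$ and in each $F_t$. We prove the following by downward induction on $j$.

\smallskip
\emph{For every solution $(\Theta,\bar\sigma,(\Psi_t))$ at scale $p_j$, there are a bounded $*$-linear lift $\sigma$ of $\bar\sigma$ and unitaries $u_t\in1+Q_{p_j}$ satisfying \eqref{eq:approx} with $\Psi_t$ in place of $\psi_t$.}

\smallskip
The proposition is the case $j=0$, with $H_\Theta=0$, $\bar\sigma=0$ and $\Psi_t=\psi_t$. The case $j=m$ is trivial, as $Q_1=0$. Let $j<m$. Write $p,q,\pi,\pi'$ for $p_j,p_{j+1},\pi_j,\pi_j'$, and $H$ for $\ell^2\oplus H_\Theta$.

Proposition \ref{prop:lift} and the inductive hypothesis give a bounded $*$-linear lift $\sigma_1$ of $\bar\sigma\oplus\pi$ and unitaries $u_t\in1+Q_p$ such that the errors
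\[
d(x,y):=\sigma_1(xy)-\sigma_1(x)\sigma_1(y),\qquad R_t(x):=u_t^*\sigma_1(x)u_t-(\Psi_t\oplus\pi)(x)
\]
all lie in $Q_q$, and have norm at most $\epsilon$ on the given finite sets.

\emph{Step 1: We move the errors $R_t$ away from $\pi$.}

The representation $\pi$ vanishes on $\Psi_t^{-1}(Q_q)\subseteq M_n(I_q)$. By Lemma \ref{lma:rotation} at scale $q$, there is a unitary $s_t\in1+Q_q$ commuting with $\Psi_t\oplus\pi$ such that $s_tR_t(T_t)s_t^*\subseteq Q_q(H^n)$. Replacing $u_t$ by $u_ts_t^*$, we may assume that $R_t(T_t)\subseteq Q_q(H^n)$.

\emph{Step 2: We exchange $\pi$ for $\pi'$ without increasing the bound $\epsilon$.}

Let $e\in Q_q$ be a projection supporting $Q_q\cap C^*(\sigma_1(C))$ and the entries of all the $u_tR_t(x)u_t^*$. Since $\sigma_1$ is a homomorphism modulo $Q_q$, both $\sigma_1(x)(1-e)$ and $(1-e)\sigma_1(x)$ have norm at most $\|x\|$. Put
\[
\Delta:=0_H\oplus(\pi'-\pi),\qquad\Delta':=(1-e)\Delta(\cdot)(1-e),\qquad\sigma_2:=\sigma_1+\Delta'.
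\]
We compute that
\begin{align*}
\sigma_2(xy)-\sigma_2(x)\sigma_2(y)&=d(x,y)+\bigl[\Delta'(xy)-\sigma_1(x)\Delta'(y)-\Delta'(x)\sigma_1(y)-\Delta'(x)\Delta'(y)\bigr],\\
u_t^*\sigma_2(x)u_t-(\Psi_t\oplus\pi')(x)&=R_t(x)+\bigl[u_t^*\Delta'(x)u_t-\Delta(x)\bigr].
\end{align*}
On the given finite sets, both brackets have norm at most $\epsilon$. By Step 1 and the choice of $e$, each right-hand side has the form $a+b$ with $a^*b=ab^*=0$. Its norm is therefore $\max(\|a\|,\|b\|)\leq\epsilon$.

\emph{Step 3: We remove $\pi'$.}

Let $\sigma_0\colon C\to\cB(H)$ be a completely positive lift of $\bar\sigma$. Recall that $\pi'$ vanishes on $I_p=\ker\bar\sigma$. Apply Lemma \ref{lma:rotation} at scale $p$ to $\sigma_0$ and $\pi'$. For $S$, take the range of $\sigma_2-(\sigma_0\oplus\pi')$ together with the entries of $u_t-1$ and of $(\Psi_t-\sigma_0)(T_t)$. The resulting unitary $s$ commutes with $\Psi_t\oplus\pi'$. Moreover $s\sigma_2(\cdot)s^*=\sigma\oplus\pi'$ for a lift $\sigma$ of $\bar\sigma$, and $su_ts^*=w_t\oplus1$ for unitaries $w_t\in1+Q_p(H^n)$. By Step 2, $\sigma$ and the $w_t$ satisfy the required estimates.
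\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Q}]
(ii) In case (U), Proposition \ref{prop:approx} shows that $\psi_1$ and $\psi_2$ are approximately equivalent through unitaries in $1+Q$. Countably many such unitaries lie in a single $1+Q_p$, and (Q1) applies.

(i) We use case (E). Each $x\in C$ is a combination of four positive contractions with coefficients of modulus at most $\|x\|$. By including their tests, we can ensure that $\|\sigma(x)\|\leq8\|x\|$ on any given finite set. Apply (Q1) to the values of $\sigma$ on a countable dense $\mathbb{Q}[i]$-$*$-subalgebra containing the entries of $\cA$, and to the unitaries $u_a$ for $a\in\cA$. We obtain a homomorphism $\phi$ such that $\phi(a)$ is unitarily conjugate to $\psi_a(a)$ for all $a\in\cA$. Hence $\phi(C)\subseteq Q$ and $\Cu(\phi)=\alpha$.

Now let $\kappa\colon\uK(C)\to\uK(Q)$ extend $\alpha_*$. Put $q:=1$ and $J:=I^1$. For each $a\in\cA$ that is not a matrix over $J$, there is an infinite element of $Z$ below $\alpha[a]$. An infinite lower bound $p$ for these elements satisfies $I_p=J$. Let $B$ be a corner.

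By (Q3), $\kappa-\uK(\phi)$ is a morphism into $\uK(B)$ that vanishes on $\K_0$. By (K4), it comes from $\Ext(\K_1(C),\K_0(B))$. Since $\K_1(C)\to\K_1(C/J)$ is injective, it comes from some $\beta\in\Ext(\K_1(C/J),\K_0(B))$. Represent $\beta$ by a pair $(\pi_1,\pi)$ congruent modulo $Q_p$, with $\pi$ an ample representation of $C/J$. Lemma \ref{lma:rotation} gives a unitary $s\in1+Q_p$ commuting with $\phi\oplus\pi$ such that $s(\phi\oplus\pi_1)s^*=\phi'\oplus\pi$ for a homomorphism $\phi'\colon C\to Q$. Then $\uK(\phi')-\uK(\phi)$ is induced by $(\pi_1,\pi)$, so $\uK(\phi')=\kappa$.

It remains to see that $\Cu(\phi')=\alpha$. Let $T=C^*(1,a)$ with $a\in\cA$. Since $\beta$ vanishes on $\K_0$, Proposition \ref{prop:compare} applies to $\phi\oplus\pi_1$ and $\phi\oplus\pi$ on $T$. So $\phi'\oplus\pi\oplus\pi$ and $\phi\oplus\pi\oplus\pi$ are conjugate on $T$ by some $u\in1+Q_p$. Apply Lemma \ref{lma:rotation} to $\phi|_T$ and $\pi\oplus\pi$, with $S=\{u-1\}\cup(\phi'-\phi)(T)$. It turns $u$ into a unitary $w\oplus1$, and $w$ conjugates $\phi'(a)$ to $\phi(a)$.
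\end{proof}

\section{Homomorphisms into AF-algebras}

In this section, $A$ is the closure of a directed union of finite-dimensional subalgebras $(A_\lambda)_{\lambda\in\Lambda}$ containing $1_A$. It need not be separable.

\begin{thm}\label{thm:AF}
Let $C$ be admissible and let $A$ be a unital AF-algebra.

(i) Total $\Cu$-morphisms classify the unital homomorphisms from $C$ to $A$.

(ii) If every quasidiagonal quotient of $C$ has torsion-free $\K_1$-group, then $\Cu$ classifies them.
\end{thm}

\begin{proof}
Fix a total $\Cu$-morphism $(\alpha,\kappa)$. For (ii), fix only $\alpha$ and ignore everything below that involves $\kappa$.

\emph{Step 1: We pass to ultraproducts, and we prove uniqueness.}

Let $\omega$ be an ultrafilter on the directed set $\Lambda\times\N$ that contains all tails. It is countably incomplete. Suppose that for each $i=(\lambda,n)$ we are given $\lambda_i\geq\lambda$ and a unital homomorphism $\rho_i\colon A_{\lambda_i}\to M_{k_i}$. These induce a homomorphism $\rho\colon A\to\prod_\omega M_{k_i}\subseteq Q$. Let $J_\rho$ be the kernel of $\Cu(\rho)\alpha$, so that $(J_\rho,\ker\rho)$ is an $\alpha$-pair. Call a unital homomorphism $C\to\prod_\omega M_{k_i}$ \emph{correct} if it induces $\Cu(\rho)\alpha$ on $\Cu(C)$ and $\rho_*\kappa_{J_\rho,\ker\rho}$ on $\uK(C/J_\rho)$.

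By Theorem \ref{thm:Q} applied to $C/J_\rho$, a correct homomorphism exists and is unique up to unitary equivalence. For (ii), we argue as follows. Existence shows that the nuclear algebra $C/J_\rho$ embeds in $\prod_\omega M_{k_i}$, so it is quasidiagonal. Its $\K_1$-group is then torsion-free, whence $\K_0(C/J_\rho;\Z/n)$ is a quotient of $\K_0(C/J_\rho)$. So the map on $\uK$ is determined by the map on $\Cu$.

Let $\phi,\psi\colon C\to A$ both induce $(\alpha,\kappa)$, and let $E_\lambda\colon A\to A_\lambda$ be conditional expectations. Suppose that $\phi$ and $\psi$ are not approximately unitarily equivalent. Then there are a finite set $F$ and $\epsilon>0$ such that, for all large $\lambda$, the maps $E_\lambda\phi$ and $E_\lambda\psi$ fail to be conjugate within $\epsilon$ on $F$ in some irreducible representation of $A_\lambda$. These representations give $\rho$ for which $\rho\phi$ and $\rho\psi$ are correct and not unitarily equivalent. This is a contradiction.

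\emph{Step 2: We express correctness by countably many conditions.}

Consider a unital homomorphism $\varrho\colon A_\lambda\to M_k$ and a u.c.p.\ map $\sigma\colon C\to M_k$. Each of the following conditions on $(\varrho,\sigma)$ makes sense for all large $\lambda$.

(a) For $x,y$ in a countable dense subset of $C$ and rational $\delta>0$, we require that $\|\sigma(xy)-\sigma(x)\sigma(y)\|<\delta$.

(b) For $a\in\cA$ and rational $\delta>0$, fix a projection $f$ over $\bigcup_\lambda A_\lambda$ with $\alpha[(a-3\delta)_+]\leq[f]\leq\alpha[(a-2\delta)_+]$. We require that
\[
\rank(\sigma(a)-4\delta)_+\leq\rank\varrho(f)\leq\rank(\sigma(a)-\delta)_+.
\]

(c) Let $n\geq2$, and let $h$ belong to a countable dense set of self-adjoint elements of $C\otimes\cO_{n+1}$. The ideal generated by $(1-|h|)_+$ has the form $J_h\otimes\cO_{n+1}$. Let $L_h$ be the smallest ideal such that $(J_h,L_h)$ is an $\alpha$-pair. Modulo $J_h$, the element $h$ is invertible, and its positive spectral projection has a class $\xi_h\in\K_0(C/J_h;\Z/n)$. Fix an element $g_h$ of the $\K_0$-group of some $A_\lambda$ whose image in $\K_0(A/L_h;\Z/n)$ is $\kappa_{J_h,L_h}(\xi_h)$. We require that, \emph{if} $(\sigma\otimes\id)(h)$ has no spectrum in $(-2,2)$, \emph{then} the class of its positive spectral projection in $\K_0(M_k;\Z/n)=\Z/n$ is $\varrho_*(g_h)$ modulo $n$.

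\smallskip
We claim that u.c.p.\ maps $\sigma_i\colon C\to M_{k_i}$ induce a correct homomorphism $\sigma$ if and only if each condition holds for $(\rho_i,\sigma_i)$ for $\omega$-most $i$. Clearly (a) expresses multiplicativity. If $\Cu(\sigma)=\Cu(\rho)\alpha$, then (b) holds by the choice of $f$. Conversely, (b) gives $[(\sigma(a)-4\delta)_+]\leq[\rho(f)]\leq[\sigma(a)]$, and letting $\delta\to0$ yields $[\sigma(a)]=\Cu(\rho)\alpha[a]$.

Assume (a) and (b), so that $\ker\sigma=J_\rho$. The algebra $(\prod_\omega M_{k_i})\otimes\cO_{n+1}$ embeds in $\prod_\omega(M_{k_i}\otimes\cO_{n+1})$, and the class in $\Z/n$ of a projection can be read coordinatewise. Suppose that the premise of (c) holds for $\omega$-most $i$. Then $J_h\subseteq J_\rho$ and $L_h\subseteq\ker\rho$. By the naturality of $\kappa$, the conclusion of (c) says exactly that $\sigma_*$ and $\rho_*\kappa_{J_\rho,\ker\rho}$ agree on the image of $\xi_h$. On the other hand, $(C/J_\rho)\otimes\cO_{n+1}$ is properly infinite, so each element of its $\K_0$-group is the class of one of its projections. It is therefore the image of $\xi_h$ for some $h$ with no spectrum in $[-3,3]$ modulo $J_\rho$, and for such $h$ the premise holds. This proves the claim.

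\emph{Step 3: We build a homomorphism.}

Enumerate the conditions. Call a u.c.p.\ map $\sigma\colon C\to A_\lambda$ \emph{$m$-good} if the first $m$ conditions make sense and hold for $(\varrho,\varrho\sigma)$, for every irreducible representation $\varrho$ of $A_\lambda$. The conditions pass to direct sums and are unaffected by unitary conjugation of $\sigma$. So an $m$-good map remains $m$-good in any larger $A_\mu$, and after conjugation there. We have the following two facts.

(1) For every $m$ there is an $m$-good map. Otherwise every large $A_\lambda$ has an irreducible representation for which no u.c.p.\ map satisfies the first $m$ conditions. Form $\rho$ from these representations and lift a correct homomorphism by the Choi--Effros theorem. This contradicts Step 2.

(2) For every finite $F$ and $\epsilon>0$ there is $m$ such that any two $m$-good maps are conjugate within $\epsilon$ on $F$ in some $A_\mu$. Otherwise, for each $i=(\lambda,m)$, there are two $m$-good maps into some $A_{\lambda_i}\supseteq A_\lambda$ and an irreducible representation $\rho_i$ in which they are not conjugate within $\epsilon$ on $F$. By Step 2, we get two inequivalent correct homomorphisms, which contradicts Step 1.

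By (1) and (2), after passing to a subsequence and conjugating, we obtain $m$-good maps $\sigma_m$ that converge pointwise. By (a), their limit is a unital homomorphism $\phi\colon C\to A$.

\emph{Step 4: We compute its invariant.}

Condition (b) gives $[(\phi(a)-5\delta)_+]\leq[f]\leq[\phi(a)]$, so $\Cu(\phi)=\alpha$. Let $(J,L)$ be an $\alpha$-pair and let $\xi\in\K_0(C/J;\Z/n)$. As in Step 2, $\xi$ is the image of $\xi_h$ for some $h$ with no spectrum in $[-3,3]$ modulo $J$. Then $J_h\subseteq J$ and $L_h\subseteq L$. For large $m$, the image of $(\sigma_m\otimes\id)(h)$ modulo $L$ has no spectrum in $(-2,2)$, and its positive spectral projection represents $\phi_*(\xi)$. Let $A_\lambda$ be the codomain of $\sigma_m$, and apply (c) to the irreducible representations of $A_\lambda/(A_\lambda\cap L)$. We find that $\phi_*(\xi)$ is the image of $g_h$, which is $\kappa_{J,L}(\xi)$.
\end{proof}

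\begin{cor}\label{cor:spaces}
Let $X$ be a compact metrizable space that has dimension at most two, or embeds in $\T^3$, or embeds in $\R^4$. Then $\Cu$ classifies unital homomorphisms from $\CC(X)$ to every unital AF-algebra.
\end{cor}

\begin{proof}
For a finite complex $Y$ of dimension at most four, the Atiyah--Hirzebruch spectral sequence gives an exact sequence $0\to H^3(Y)\to\K^1(Y)\to H^1(Y)$. So $\K^1(Y)$ and $H^3(Y)$ have the same torsion. The group $H^3(Y)$ vanishes if $\dim Y\leq2$. It is free for polyhedra in $\T^3$ or $\R^4$, by Poincar\'e and Alexander duality. Every closed subset of $X$ is an inverse limit of such complexes, so Theorem \ref{thm:AF} (ii) applies.
\end{proof}

\section{Torsion in $\K_1$ and commuting unitary elements}

We now show that torsion is a genuine obstruction. Together with Theorem \ref{thm:AF} and Corollary \ref{cor:spaces}, the two results below complete the proofs of the theorems in the introduction.

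\subsection{Obstruction to Uniqueness}

\begin{thm}\label{thm:nonunique}
Let $C$ be admissible, with a quasidiagonal quotient $D$ such that $\K_1(D)$ has torsion. Then there are a unital AF-algebra $A$ and two unital homomorphisms $C\to A$ that agree on $\Cu$ and are not approximately unitarily equivalent.
\end{thm}

\begin{proof}
It is enough to treat $D$. Take a unital embedding $\iota\colon D\to\prod_\omega M_{k_i}$. Choose a countable pure subgroup $\Gamma$ of $\K_0(\prod_\omega M_{k_i})\subseteq Z$ that contains $1$, the element $k=(k_i)$, and an element between $[\iota((a-\delta)_+)]$ and $[\iota(a)]$ for each $a\in\cA$ and rational $\delta>0$. Being totally ordered, $(\Gamma,k)$ is the dimension group of a unital AF-algebra $A$. The semigroup $\Cu(A)$ order-embeds in $\Cu(Q)$ as the set of suprema of increasing sequences in $\Gamma_+$. Hence $\Cu(\iota)$ corestricts to a unit-preserving $\Cu$-morphism $\alpha\colon\Cu(D)\to\Cu(A)$ with zero kernel.

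By purity, $\Gamma/n\Gamma=\Z/n$ for all $n$, and $\Gamma/\Z$ is divisible. If $L$ is a non-zero ideal of $A$, then $\K_0(L)\supseteq\Z$, so $\uK(A/L)$ reduces to $\K_0(A/L)$. Therefore any morphism $\uK(D)\to\uK(A)$ extending $\alpha_*$ defines a total $\Cu$-morphism. By (K4), these morphisms are in bijection with
\[
\Ext(\K_1(D),\Gamma)/\Pext(\K_1(D),\Gamma).
\]
Restriction to a non-zero subgroup $\Z/n\subseteq\K_1(D)$ maps this group onto $\Ext(\Z/n,\Gamma)=\Z/n$. So there are at least two total $\Cu$-morphisms over $\alpha$, and Theorem \ref{thm:AF} (i) lifts both.
\end{proof}

\subsection{Obstruction to Existence}
By Theorem \ref{thm:Q}, a $\Cu$-morphism into an AF-algebra always lifts after passing to an ultraproduct of matrix algebras. It may still be impossible to choose the total $\K$-theory of these lifts coherently.

\begin{thm}
For $d\geq4$, both the existence and the uniqueness part of the classification by $\Cu$ fail for unital homomorphisms from $\CC(\T^d)$ to unital AF-algebras.
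\end{thm}

\begin{proof}
Remove from $\T^4\subseteq\T^d$ an open tubular neighbourhood of an embedded circle that represents twice a basis element of $H_1(\T^4)$. By Poincar\'e duality, $H^3$ of the complement contains $\Z^4/\Z(2,0,0,0)$. Let $Y$ be the $3$-skeleton of a triangulation of the complement. It is connected, and $H^3(Y)$ has $2$-torsion. Hence so does $\K^1(Y)$, and uniqueness fails by Theorem \ref{thm:nonunique}.

For existence, it suffices to find a unit-preserving $\Cu$-morphism on $\Cu(\CC(Y))$ with no lift. Indeed, a lift of its composition with the restriction map would factor through $\CC(Y)$.

Choose $\xi\in\K^0(Y;\Z/2)$ that is not the reduction of an integral class. Let $Y_n$ be the $2$-skeleton of the $n$-th barycentric subdivision of $Y$. As $Y\setminus Y_n$ is a disjoint union of open $3$-cells, the cokernel $\Gamma_n$ of $\K^0(Y)\to\K^0(Y_n)$ is free, and the restriction
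\[
\K^0(Y;\Z/2)\longrightarrow\K^0(Y_n;\Z/2)=\K^0(Y_n)/2\K^0(Y_n)
\]
is injective. So $\xi$ has non-zero image in $\Gamma_n/2\Gamma_n$. Hence there is a group morphism $\gamma_n\colon\K^0(Y_n)\to\Z$ that vanishes on the image of $\K^0(Y)$ and sends $\xi|_{Y_n}$ to $n$ modulo $2$. Put $Y_\infty:=Y$ and $\gamma_\infty:=0$. For $n\in\overline{\N}$, choose probability measures $\mu_n$ with support $Y_n$, such that $\mu_n\to\mu_\infty$ weakly.

Let $B$ be the simple unital AF-algebra with $\K_0(B)=\mathbb{Q}\oplus\Z$, strictly ordered by the first coordinate, with unit $(1,0)$. Then $\Cu(B)=\K_0(B)_+\sqcup(0,\infty]$. Define $\alpha_n\colon\Cu(\CC(Y_n))\to\Cu(B)$ by
\[
\alpha_n(x):=\begin{cases}(\rank x,\gamma_n(x))\in\K_0(B)_+&\text{if }x\text{ is compact},\\ \int\rank x\,d\mu_n\in(0,\infty]&\text{otherwise}.\end{cases}
\]
This is a $\Cu$-morphism. Indeed, a sum is compact only if its terms are, and the functional $d_n:=\int\rank(\cdot)\,d\mu_n$ satisfies $d_n(x)<d_n(y)$ whenever $x\ll y$ and $x\neq y$. We regard $\alpha_n$ and $d_n$ as maps on $\Cu(\CC(Y))$.

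Let $x'\ll x$ in $\Cu(\CC(Y))$. We claim that $\alpha_n(x')\leq\alpha_\infty(x)$ and $\alpha_\infty(x')\leq\alpha_n(x)$ for large $n$. If $x$ is compact, then $\alpha_n(x)=\alpha_\infty(x)$ and this is clear. Otherwise, write $x=[a]$ with $x'\leq[(a-\epsilon)_+]$. The spectrum of $a$ meets $(0,\epsilon)$, say at $t$. Let $f\colon\R_+\to[0,1]$ be continuous, equal to $0$ near $0$ and to $1$ on $[\epsilon,\infty)$, with $f(t)=1/2$. The numbers $c_n:=\int\Tr f(a)\,d\mu_n$ satisfy
\[
d_n(x')\leq c_n\leq d_n(x),\qquad c_n\to c_\infty,\qquad d_\infty(x')<c_\infty<d_\infty(x).
\]
The claim follows by strict comparison in $B$.

Now interpolate $x'\ll y'\ll y\ll x$, and take a compact element between $\alpha_\infty(y')$ and $\alpha_\infty(y)$. By the claim, it lies between $\alpha_n(x')$ and $\alpha_n(x)$ for all large $n$. So an eventually constant family of compact elements lies between $(\alpha_n(x'))_n$ and $(\alpha_n(x))_n$. It follows that $\alpha:=(\alpha_n)_{n\in\overline{\N}}$ is a $\Cu$-morphism into $\Lsc(\overline{\N},\Cu(B))$, where $\overline{\N}$ is the one-point compactification of $\N$. By \cite{APS}, this is the Cuntz semigroup of the AF-algebra $A:=\CC(\overline{\N},B)$.

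Suppose that $\phi=(\phi_n)_n\colon\CC(Y)\to A$ lifts $\alpha$. Then $\phi_n$ factors through $\CC(Y_n)$ and induces $(\rank,\gamma_n)$ on $\K^0(Y_n)$. Hence $(\phi_n)_*(\xi)\in\K_0(B;\Z/2)=\Z/2$ is the parity of $n$. But $\phi_n\to\phi_\infty$ pointwise, so this sequence is eventually constant. This is a contradiction.
\end{proof}

\section{Closing Remark}

The UCT is used in Propositions \ref{prop:compare} and \ref{prop:lift} and in the adjustment of total $\K$-theory, each time for a quotient of $C$ selected by $\alpha$ and a scale, or for the corresponding ideal. We do not know whether it can be avoided by an invariant formulated in bivariant terms. On the side of the codomain, the reduction in Section 4 depends on finite-dimensional building blocks. The examples of \cite{C23,C24} show that determinant information is needed as soon as interval blocks are allowed, already for the domain $\CC(\T)$. The conjecture of \cite{C23} on $\mathrm{AH}_1$-algebras is not addressed here.

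\end{document}
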